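# Weak Magnetic Fields and the Failure of the Replica Conjecture for Josephson Junction Hypercubic Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the XY model on a $D$-dimensional hypercube with magnetic flux $\pm\theta$ through every plaquette. Marinari, Parisi and Ritort conjectured that for $D\to\infty$ it has the low temperature thermodynamics of a spin glass with the same spectral density and random eigenvectors. We prove that this is false. For any $\epsilon>0$, if the flux is small enough, the hypercube has a strictly lower free energy than the random model at every $T\le(1-\epsilon)T_c$. In units of the spectral edge, the ground state energy of the random model tends to $-\pi/4$ as $\theta\to0$, while that of the hypercube stays below $-\pi/4$ by a fixed amount.

## 1 Introduction

In this paper we ask whether a large $D$ array of Josephson junctions in a uniform magnetic field can be replaced by a model with quenched disorder. Parisi [1] related the spectrum of the array to a $q$-deformed oscillator, with $q=\cos\theta$. Marinari, Parisi and Ritort [2] completed that argument and introduced a spin glass with the same high temperature expansion. They conjectured that the two systems also agree below $T_c$. Their simulations supported this for $q\le0$, but for positive $q$ they found energies below the prediction. They left open whether this was a finite $D$ effect.

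Cappelli and Colomo [3] later solved the spherical version of the model, leaving the XY case aside. The one-particle problem has been studied through its relation to the SYK model [4, 5]. For other deterministic couplings, universality is known for first order algorithms [6], and for dynamics and high temperature thermodynamics [7]. The Ising model with random orthogonal eigenvectors has been solved at all temperatures [8]. Some related deterministic Ising models have exceptional ground states at special sizes [9, 10]. As far as we know, the conjecture of [2] has not been decided for any $0<\theta<\pi$.

We show that it fails for all $q$ close enough to $1$. The discrepancy survives the limit $D\to\infty$, holds for a typical magnetic field tensor, and has the sign seen in the simulations. We do not use replicas, so the conclusion concerns the true free energy of the random model, whether or not replica symmetry is broken.

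In section 2 we recall the two models and state the result. In section 3 we explain our strategy. Section 4 solves the random model in the weak field limit. In section 5 we construct trial states on the hypercube and compute their energy for $D\to\infty$. In section 6 we choose their parameters and finish the proof. Section 7 compares the result with the simulations of [2]. The appendix proves an inequality about permutations.

## 2 Josephson Junctions, $q$-Deformations and the Random Model

The sites are the $N=2^D$ points $x\in\{\pm1\}^D$, and $x^\mu$ is $x$ with its $\mu$-th coordinate reversed. The antisymmetric tensor $S$ has independent uniform signs above the diagonal. The link variables are

$$
U(x,x^\mu)=e^{ix_\mu A_\mu(x)},\qquad A_\mu(x)=a_\mu+\sum_{\nu\ne\mu}B_{\mu\nu}x_\nu,\qquad 2(B_{\mu\nu}-B_{\nu\mu})=\theta S_{\mu\nu}.\tag{1}
$$

Their product around a plaquette is $\exp(i\theta S_{\mu\nu}x_\mu x_\nu)$. Plaquettes generate all loops, so all real $a,B$ satisfying (1) are gauge equivalent. The couplings of [2] are of this form, up to $S\to-S$. We take $0<\theta<\pi/2$ and put $\Delta=U/\sqrt D$.

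The limiting spectral density $\nu_q$ of $\Delta$ has mean $0$, variance $1$ and support $[-L,L]$, where [1, 2, 3]

$$
L=\frac2{\sqrt{1-q}} .
$$

The random model of [2] has couplings $\widehat\Delta=V\,\mathrm{diag}(\lambda_1,\dots,\lambda_N)V^*$. Here $V$ is a Haar unitary matrix, and the $\lambda_j\in[-L,L]$ are chosen independently of $V$, with empirical distribution converging to $\nu_q$.

We measure the inverse temperature by $b=\beta L$. With $d\phi$ the uniform probability measure on the configurations $|\phi_x|=1$, define

$$
f_D(b)=\frac1{bN}\log\int d\phi\;e^{\beta\langle\phi,\Delta\phi\rangle},\qquad f_D(\infty)=\frac1{LN}\max_\phi\,\langle\phi,\Delta\phi\rangle .
$$

The free energy density is $-Lf_D(b)$. We define $\widehat f_D$ in the same way from $\widehat\Delta$. The conjecture asserts that $f_D-\widehat f_D\to0$.

The critical temperature of [2] is given by $\beta_c=\int\nu_q(d\lambda)/(L-\lambda)$. Jensen's inequality gives $\beta_cL\ge1$. Hence $T\le T_c/b_0$ implies $b\ge b_0$.

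Let $\zeta$ be a circular complex Gaussian variable with $\mathbb E|\zeta|^2=1$, let $I_0,I_1$ be the modified Bessel functions, and put

$$
P(b)=\max_{t\ge0}\Big[\frac1b\,\mathbb E\log I_0(2bt|\zeta|)-t^2\Big].\tag{2}
$$

Since $\log I_0(2s)=s^2+O(s^4)$, we have $P(b)>0$ for $b>1$. By convexity of $\log I_0$, the function $P$ increases to

$$
P(\infty)=\max_t\,\big[2t\,\mathbb E|\zeta|-t^2\big]=\frac\pi4 .
$$

**Theorem.** *For every $b_0>1$ there are $c>0$ and $\theta_0>0$ with the following property. For each $0<\theta<\theta_0$ and each $b\in[b_0,\infty]$, with probability tending to one as $D\to\infty$,*

$$
f_D(b)\ge P(b)+2c,\qquad |\widehat f_D(b)-P(b)|\le c.\tag{3}
$$

*In particular, the free energy density of the hypercube is lower than that of the random model by at least $cL$.*

Throughout, the limit $D\to\infty$ is taken first, at fixed $\theta$.

## 3 Our Strategy

We will bound the free energy with product measures whose local fields are Gaussian. Fix a finite $b\ge b_0$, let $t$ be a maximizer in (2), and put $h=2bt$. A spin with weight $\exp(h\,\mathrm{Re}\,\bar g\phi)$ has mean and relative entropy

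$$
\Phi(g)=\frac{I_1(h|g|)}{I_0(h|g|)}\frac g{|g|},\qquad \Sigma(g)=h\,\bar g\,\Phi(g)-\log I_0(h|g|).
$$

For any field $g=(g_x)$, with $\Phi$ applied site by site, the Gibbs variational principle gives

$$
f_D(b)\ge\frac{\langle\Phi(g),\Delta\Phi(g)\rangle}{LN}-\frac1{bN}\sum_x\Sigma(g_x).\tag{4}
$$

The same bound holds for $\widehat f_D$, with an extra term $-(LN)^{-1}\sum_x|\widehat\Delta_{xx}|$.

For jointly circular Gaussian $g,g'$ with variances $d,d'$ and $\mathbb E\,\bar gg'=k$, let

$$
\Psi(d,d',k)=\mathbb E\,\overline{\Phi(g)}\,\Phi(g').
$$

All derivatives of $\Phi$ are bounded, because they are cumulants of a bounded variable. Gaussian interpolation therefore shows that $\Psi$ has bounded Lipschitz first derivatives on the convex cone of covariances. Multiplying $k$ by a phase multiplies $\Psi$ by that phase, and $\Psi(d,d',0)=0$.

The expansion in complex Hermite polynomials [11] reads

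$$
\Psi(1,1,k)=\sum_{j\ge0}\alpha_j|k|^{2j}k,\qquad \alpha_j\ge0,\qquad\sum_j\alpha_j\le1,
$$

with

$$
\alpha_0=\big(\mathbb E\,\bar\zeta\,\Phi(\zeta)\big)^2,\qquad \alpha_1=\tfrac12\big(\mathbb E\,(2-|\zeta|^2)\,\bar\zeta\,\Phi(\zeta)\big)^2 .
$$

Writing $\partial_k$ for the derivative at fixed $\bar k$, we obtain

$$
\Psi(d,d',k)=\alpha_0k+O\big(|k|\,(|k|+|d-1|+|d'-1|)\big),\tag{5}
$$

$$
\partial_k\Psi(1,1,r)\ge\alpha_0+2\alpha_1r^2\qquad(0\le r\le1).\tag{6}
$$

The definitions also give

$$
\alpha_0-\frac1b\,\mathbb E\,\Sigma(\zeta)=P(b)+(\sqrt{\alpha_0}-t)^2\ge P(b).\tag{7}
$$

We need $\alpha_1$ to stay away from zero. Write $\Phi(g)=g\,\varphi(|g|^2)$. The function $\varphi$ is strictly decreasing, since $I_1(s)/(sI_0(s))=\sum_m2/(s^2+j_m^2)$, where the $j_m$ are the positive zeros of $J_0$. Integration by parts gives

$$
\alpha_1=\frac12\Big(\int_0^\infty\varphi'(s)\,s^2e^{-s}\,ds\Big)^2>0 .
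$$

Moreover $\alpha_1$ is continuous in $h$ and tends to $\pi/32$ as $h\to\infty$. Finally, $h^2/4\ge\mathbb E\log I_0(h|\zeta|)\ge P(b_0)$. Hence

$$
\alpha_1\ge\alpha_*>0\qquad\text{for all } b\ge b_0,\tag{8}
$$

where $\alpha_*$ depends only on $b_0$.

The idea is now the following. A Gaussian field at the edge of the spectrum gives a quadratic form $\alpha_0L$ per site, and so, by (7), the value $P(b)$. For $h=\infty$ this is the classical Gaussian rounding [12], whose efficiency $\pi/4$ is known to be sharp in general [13]. The random model does no better in a weak field.

On the hypercube we will construct fields that lie almost at the edge, but whose correlation across a positive fraction of the links has modulus of order one. On those links the efficiency is the larger number (6). The difficulty is to produce such correlations while keeping the variance of the field constant over the sites.

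Two ingredients have precedents. Fractional fluxes, and the chord weights they produce, are those of the probe operators of [5]. The phase attached to the source of each wave was suggested by the pure states of Kourkoulou and Maldacena [14].

## 4 The Random Model in a Weak Field

We show that for every $\epsilon\in(0,1)$, if $\theta$ is small enough, then for each $b\in[b_0,\infty]$

$$
|\widehat f_D(b)-P(b)|\le4\epsilon\tag{9}
$$

with probability tending to one. The upper bound is a standard net argument.

Let $\Pi$ project on the eigenvalues larger than $\epsilon L$, so that $\widehat\Delta\le L(\epsilon+\Pi)$. By Chebyshev's inequality, for large $D$ the rank of $\Pi$ is at most $\delta_0N$, with $\delta_0=2/(\epsilon L)^2$.

Take an $\epsilon\sqrt N$-net of the ball of radius $\sqrt N$ in the range of $\Pi$, with at most $(3/\epsilon)^{2\delta_0N}$ points. We choose it as the image under $V$ of a fixed net. For each $\phi$, some point $p$ of the net satisfies

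$$
\|\Pi\phi\|^2\le2\,\mathrm{Re}\langle p,\phi\rangle-\|p\|^2+\epsilon^2N .
$$

Put $H_b(s)=b^{-1}\log I_0(2bs)$ and $H_\infty(s)=2s$. Integrating, or maximizing, over $\phi$ gives

$$
\widehat f_D(b)\le2\epsilon+2\delta_0\log\frac3\epsilon+\max_p\frac1N\Big[\sum_xH_b(|p_x|)-\|p\|^2\Big].
$$

Each $p$ is uniformly distributed on its sphere, and $H_b$ is $2$-Lipschitz for every $b$. For a given $p$, the mean of the expression being maximized is at most $P(b)+o(1)$, uniformly in $\|p\|$. By concentration on the sphere [15], it exceeds its mean by $\epsilon$ with probability at most $2e^{-c_0\epsilon^2N}$, where $c_0$ is universal. Since $\delta_0\to0$ as $\theta\to0$, a union bound proves the upper half of (9).

For the lower half, write the top eigenvector as $g/\|g\|$, where $g$ has independent entries distributed as $\zeta$. Its eigenvalue tends to $L$, so it contributes $\alpha_0L+o(1)$ to $N^{-1}\langle\Phi(g),\widehat\Delta\Phi(g)\rangle$. Given $g$, the other eigenvectors are Haar distributed in the orthogonal complement. Their contribution tends to zero, because $\nu_q$ has mean zero. For the same reason $N^{-1}\sum_x|\widehat\Delta_{xx}|\to0$.

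Now (4) and (7) give $\widehat f_D(b)\ge P(b)-o(1)$ for finite $b$. The case $b=\infty$ follows from $\widehat f_D(\infty)\ge\widehat f_D(b)$.

## 5 The Trial States and the Large $D$ Limit

### The construction

Fix $\rho\in(0,1)$. Split the directions into a set $I$ of size $\lfloor\rho D\rfloor$ and its complement $J$, of size $D_J$. Write $x=(u,v)$ accordingly.

Inside $I$ and inside $J$ we take $B=\theta S/4$. For $\mu\in I$ and $\nu\in J$ we take $B_{\mu\nu}=\theta S_{\mu\nu}/2$ and $B_{\nu\mu}=0$. Then the links in the $J$ directions do not depend on $u$, while for $\mu\in I$

$$
A_\mu(x)=a_\mu+C_\mu(u)+E_\mu(v),\qquad C_\mu(u)=\frac\theta4\sum_{\mu'\in I}S_{\mu\mu'}u_{\mu'},\qquad E_\mu(v)=\frac\theta2\sum_{\nu\in J}S_{\mu\nu}v_\nu .
$$

We set $a_\nu=0$ on $J$, and take the $a_\mu$, $\mu\in I$, independent and uniform on $[0,2\pi)$. They are a pure gauge, so $f_D$ does not depend on them.

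Fix integers $0\le n_1\le n_0$ and $M\ge2$, and set

$$
\eta=\tfrac13,\qquad\kappa=\tfrac23,\qquad q_\eta=\cos\eta\theta,\qquad q_\kappa=\cos\kappa\theta,
$$

$$
w=\sqrt{1-q}=\frac2L,\qquad w'=w\sum_{j=0}^{n_0}q_\eta^{\,j}\,q_\kappa^{\,n_1-j}.\tag{10}
$$

Let $y\in\{\pm1\}^J$ be at distance $n\ge n_0$ from $v$. A shortest path $\gamma=(y_0,\dots,y_n)$ from $y_0=y$ to $y_n=v$ is specified by its distinct successive directions $\nu_1,\dots,\nu_n$. Put $U(\gamma)=U(y_n,y_{n-1})\cdots U(y_1,y_0)$, and for $\mu\in I$ let

$$
\Lambda_\mu(u,\gamma)=e^{iu_\mu(a_\mu+C_\mu(u))}\Big[w\sum_{j=0}^{n_0}e^{iu_\mu(E_\mu(y_j)-\eta E_\mu(y))}-w'e^{i\kappa u_\mu E_\mu(y_{n_1})}\Big].
$$

The wave of radius $n$ with source $y$ is

$$
\psi^{(n)}_y(x)=D_J^{-n/2}\exp\Big(\frac{i\eta}2\sum_{\mu\in I}u_\mu E_\mu(y)\Big)\sum_\gamma U(\gamma)\prod_{\mu\in I}\Big(1+\frac{\Lambda_\mu(u,\gamma)}{\sqrt D}\Big).\tag{11}
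$$

It is defined to be zero when the distance from $y$ to $v$ is not $n$. Since $\Lambda_\mu$ involves only the first $n_0$ steps of the path, at distance $n+1$ we have the exact recursion

$$
\sum_{\nu\in J}U(x,x^\nu)\,\psi_y^{(n)}(x^\nu)=\sqrt{D_J}\;\psi_y^{(n+1)}(x).\tag{12}
$$

Now fix $x$ and define

$$
s_{\mu\nu}=-u_\mu S_{\mu\nu}v_\nu,\qquad z_\mu=e^{iu_\mu(a_\mu+C_\mu(u)+\kappa E_\mu(v))}.
$$

The $s_{\mu\nu}$ are independent uniform signs. The $z_\mu$ are independent uniform phases, independent of $S$. From

$$
u_\mu E_\mu(y_j)=u_\mu E_\mu(v)+\theta\sum_{m>j}s_{\mu\nu_m}
$$

we find $\Lambda_\mu=z_\mu\xi_\mu(\gamma)$, where $\xi_\mu(\gamma)=\xi(s_{\mu\nu_1},\dots,s_{\mu\nu_n})$ and

$$
\xi(s_1,\dots,s_n)=e^{i\kappa\theta(s_1+\dots+s_n)}\Big[w\sum_{j=0}^{n_0}e^{-i\theta(s_1+\dots+s_j)}-w'e^{-i\kappa\theta(s_1+\dots+s_{n_1})}\Big].\tag{13}
$$

The value of $w'$ in (10) was chosen so that, for every $n\ge n_0$,

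$$
\mathbb E\,\xi=w\sum_{j=0}^{n_0}q_\eta^{\,j}q_\kappa^{\,n-j}-w'q_\kappa^{\,n-n_1}=0.\tag{14}
$$

This cancellation is what keeps the variance of the field constant.

For a permutation $\pi$ of $n$ letters, with $\mathrm{inv}\,\pi$ inversions, define the real numbers

$$
\Gamma_n(\pi)=\mathbb E\,\overline{\xi(s_1,\dots,s_n)}\,\xi(s_{\pi(1)},\dots,s_{\pi(n)}),\qquad Z_n(\tau)=\sum_\pi q^{\mathrm{inv}\,\pi}e^{\tau\rho\Gamma_n(\pi)} .
$$

We write $Z_n=Z_n(1)$. Our trial field is

$$
g_x=\sum_y\zeta_y\,\psi_y(x),\qquad\psi_y=\sum_{n=n_0}^{n_0+M-1}\frac{\psi_y^{(n)}}{\sqrt{MZ_n}},\tag{15}
$$

where the $\zeta_y$ are independent copies of $\zeta$. Given $S$ and $a$, it is Gaussian with covariance $K(x,x')=\sum_y\overline{\psi_y(x)}\psi_y(x')$.

### Self-averaging

Fix $x$ and $\mu\in I$. All the sums we need have the form

$$
X_n[F]=D_J^{-n}\sum_{\gamma\sim\gamma'}\overline{U(\gamma)}\,U(\gamma')\,F(\gamma,\gamma')\prod_{\mu'\in I\setminus\{\mu\}}\overline{\Big(1+\frac{z_{\mu'}\xi_{\mu'}(\gamma)}{\sqrt D}\Big)}\Big(1+\frac{\varepsilon_{\mu'}z_{\mu'}\xi_{\mu'}(\gamma')}{\sqrt D}\Big).
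$$

The sum runs over pairs of orderings of the same $n$ directions of $J$. The factor $F$ is a bounded function of the signs $s_{\mu\nu}$ in those directions. There are two cases:

- $\varepsilon_{\mu'}=1$, for which we set $\tau=1$;
- $\varepsilon_{\mu'}=\exp(-i\theta u_\mu u_{\mu'}S_{\mu'\mu}/2)$, for which we set $\tau=\cos(\theta/2)$.

In both cases $\mathbb E\,\varepsilon_{\mu'}=\tau$, and $X_n[F]$ does not depend on $a_\mu$.

**Lemma.** *Each summand of $X_n[F]$, without the prefactor $D_J^{-n}$, is bounded in $L^2$ uniformly in $D$. If $\mathbb EF$ is the same for all pairs $\gamma\sim\gamma'$, then $X_n[F]\to(\mathbb EF)\,Z_n(\tau)$ in $L^2$.*

*Proof.* The phase $\overline{U(\gamma)}U(\gamma')$, the factor $F$, and the factors with different $\mu'$ are mutually independent.

Let $\pi$ be the permutation relating $\gamma$ to $\gamma'$. Exchanging two adjacent steps $\nu,\nu'$ multiplies $U(\gamma)$ by $e^{\pm i\theta S_{\nu\nu'}}$. We can pass from $\gamma$ to $\gamma'$ by exchanging each inverted pair once, so the phase has mean $q^{\mathrm{inv}\,\pi}$. Each factor $\mu'$ has mean $1+\tau\Gamma_n(\pi)/D$. This gives the limit of the first moment.

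For the second moment consider two pairs of paths. Averaging over $z_{\mu'}$ removes all odd powers of $D^{-1/2}$, so each $\mu'$ contributes $1+O(1/D)$. This proves the uniform bound. It also shows that the terms in which the two pairs share a direction are negligible, since they form a fraction $O(1/D)$ of the total.

If the two pairs use disjoint directions, their phases and their factors $F$ are independent. By (14), the terms of order $1/D$ that couple the two pairs have zero mean. Each $\mu'$ then contributes

$$
1+\frac{\tau\,(\Gamma_n(\pi)+\Gamma_n(\pi'))}D+O(D^{-2}).
$$

The second moment therefore tends to the squared modulus of the first. $\square$

The convergence is uniform in $x$ and $\mu$, since the moments just computed do not depend on them.

Write $z=z_\mu$ and separate the factor $\mu$ in (11). The lemma and (14) give

$$
K(x,x)=d_0+\frac{zd_1+\bar z\bar d_1}{\sqrt D},\qquad d_0\to1,\quad d_1\to0\quad\text{in }L^2,\tag{16}
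$$

where $d_0,d_1$ do not depend on $a_\mu$. At the site $x^\mu$ the same formula holds, with coefficients $d_0',d_1'$ and with $z$ replaced by $\bar z$.

In particular $K(x,x)\to1$ in $L^2$. Since $\Sigma$ is continuous and $0\le\Sigma(g)\le h|g|$, the average over the $\zeta_y$ of $N^{-1}\sum_x\Sigma(g_x)$ tends to $\mathbb E\,\Sigma(\zeta)$ in $L^1$.

After averaging over the $\zeta_y$, the quadratic form in (4), per site, becomes

$$
\frac1{N\sqrt D}\sum_x\sum_{\mu=1}^D\Psi\big(K(x,x),\,K(x^\mu,x^\mu),\,U(x,x^\mu)K(x,x^\mu)\big).\tag{17}
$$

We evaluate the two families of links in turn.

### The links in the $J$ directions

For $\nu\in J$ let $K_\nu(x)=\sum_{y:\,y_\nu\ne v_\nu}|\psi_y(x)|^2$. Only a fraction $O(1/D)$ of the paths use the direction $\nu$, so the uniform bound in the lemma gives $\|K_\nu(x)\|_{L^2}=O(1/D)$.

Every $y$ differs in coordinate $\nu$ from exactly one of $v$ and $v^\nu$. By the Cauchy–Schwarz inequality,

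$$
|K(x,x^\nu)|\le\sqrt{K_\nu(x)K(x^\nu,x^\nu)}+\sqrt{K(x,x)K_\nu(x^\nu)} .
$$

Hence $\mathbb E|K(x,x^\nu)|^2=O(1/D)$. By (5) and (16), we may replace $\Psi$ on these links by $\alpha_0UK$, with a total error in (17) that tends to zero in $L^1$.

The remaining sum is $\alpha_0/(N\sqrt D)$ times the quadratic form of the hopping in the $J$ directions, summed over the waves $\psi_y$. Only consecutive radii are coupled. By (12), the matrix element between $\psi_y^{(n+1)}$ and $\psi_y^{(n)}$ is $\sqrt{D_J}\,\|\psi_y^{(n+1)}\|^2$. By the lemma, $N^{-1}\sum_y\|\psi_y^{(n+1)}\|^2\to Z_{n+1}$. These links therefore contribute, in the limit,

$$
\mathcal E_J=\frac{2\alpha_0\sqrt{1-\rho}}M\sum_{n=n_0}^{n_0+M-2}\sqrt{\frac{Z_{n+1}}{Z_n}} .\tag{18}
$$

### The links in the $I$ directions

Let $\mu\in I$. Reversing $u_\mu$ has three effects in (11):

- it replaces $\Lambda_\mu$ by its complex conjugate;
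- it multiplies every other $\Lambda_{\mu'}$ by the nontrivial phase $\varepsilon_{\mu'}$ defined above;
- it multiplies the prefactor by $e^{-i\eta u_\mu E_\mu(y)}$.

The product of this last phase with $U(x,x^\mu)$ is $z\chi$, where $\chi=\exp\big(-i\eta\theta\sum_{m=1}^ns_{\mu\nu_m}\big)$. Consequently

$$
U(x,x^\mu)K(x,x^\mu)=zk,\qquad k=k_0+\frac{\bar zk_1}{\sqrt D}+\frac{\bar z^2k_2}D .
$$

Here $k_0,k_1,k_2$ are the sums $\sum_nX_n[F]/(MZ_n)$, with $F$ equal respectively to

$$
\chi,\qquad \chi\big(\bar\xi_\mu(\gamma)+\bar\xi_\mu(\gamma')\big),\qquad \chi\,\bar\xi_\mu(\gamma)\,\bar\xi_\mu(\gamma') .
$$

We have $\mathbb E\chi=q_\eta^n$. Using (13) and $\eta+\kappa=1$,

$$
Y_n:=\mathbb E\,\chi\bar\xi_\mu=w\sum_{j=0}^{n_0}q^{\,n-j}-w'q_\eta^{\,n_1}q^{\,n-n_1}.\tag{19}
$$

Put $Q_n=Z_n(\cos\frac\theta2)/Z_n$. By the lemma, $k_2$ is bounded in $L^2$, and in $L^2$

$$
k_0\to\bar r:=\frac1M\sum_nq_\eta^nQ_n,\qquad k_1\to\frac2M\sum_nY_nQ_n .
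$$

The term of (17) belonging to this link is $z\Psi(K(x,x),K(x^\mu,x^\mu),k)$. We expand $\Psi$ around $(d_0,d_0',k_0)$. This point lies in the cone of covariances, because it is the average over $z$ of points of the cone; in particular $\bar r\le1$. Averaging over $a_\mu$, that is over $z$, leaves

$$
\frac{k_1\,\partial_k\Psi+\bar d_1\,\partial_d\Psi+d_1'\,\partial_{d'}\Psi}{\sqrt D}+O\Big(\frac{|d_1|^2+|d_1'|^2+|k_1|^2+|k_2|^2}D\Big).
$$

The derivatives are bounded and continuous, and $d_1,d_1'\to0$. Summing over $\mu\in I$, these links contribute, with convergence in $L^1$,

$$
\mathcal E_I=\partial_k\Psi(1,1,\bar r)\;\frac{2\rho}M\sum_{n=n_0}^{n_0+M-1}Y_nQ_n .\tag{20}
$$

Finally we average (4) over $a$ and the $\zeta_y$ at fixed $S$. Its left side does not depend on these variables. Its right side converges in $L^1$ as a function of $S$. Using (7), we conclude that

$$
f_D(b)\ge P(b)+\frac{\mathcal E_I+\mathcal E_J}L-\alpha_0-o(1),\tag{21}
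$$

where the error tends to zero in probability over $S$.

## 6 The Low Temperature Region

It remains to make $(\mathcal E_I+\mathcal E_J)/L$ larger than $\alpha_0$. In the appendix we prove, for all $n\ge n_0$,

$$
\frac{Z_{n+1}}{Z_n}\ge\frac{1-q^{n+1}}{1-q}\,\exp\Big(-\rho\big[1+w'^2(1-q_\kappa^2)\,q^{\,n_0-n_1}\big]\Big).\tag{22}
$$

Fix $\sigma>0$ and $\ell\ge4\sigma+5$, and choose

$$
n_0=\lfloor\ell/w^2\rfloor,\qquad n_1=n_0-\lfloor\sigma/w^2\rfloor,\qquad M=\lfloor1/\theta\rfloor,\qquad r=e^{-\ell/9}.
$$

We let $\theta\to0$ with $\sigma,\ell,\rho$ fixed. Then $w^2\sim\theta^2/2$, $M\to\infty$ and $Mw^2\to0$. For fixed $\alpha$ and $s$ we have $(\cos\alpha\theta)^{s/w^2}\to e^{-\alpha^2s}$. All the estimates below are uniform for $n_0\le n<n_0+M$.

First, (10) is a Riemann sum:

$$
ww'\to\int_0^\ell e^{-s/9-4(\ell-\sigma-s)/9}\,ds\le3r\,e^{4\sigma/9}.\tag{23}
$$

Since $(1-q_\kappa^2)/w^2\to8/9$, equations (22) and (19) give

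$$
w\sqrt{\frac{Z_{n+1}}{Z_n}}\ge\sqrt{1-e^{-\ell}}\;\exp\Big(-\frac\rho2-4\rho r^2e^{-\sigma/9}\Big)-o(1),\tag{24}
$$

$$
wY_n\ge Y-o(1),\qquad Y:=1-e^{-\ell}-3r^2e^{-4\sigma/9}.\tag{25}
$$

We take $\ell$ large enough that $Y>0$.

Next, the Cauchy–Schwarz inequality gives

$$
|\Gamma_n(\pi)|\le\mathbb E|\xi|^2\le2w^2\sum_{j,j'=0}^{n_0}q^{|j-j'|}+2w'^2\le4(n_0+1)+2w'^2 .
$$

We have $1-\cos(\theta/2)\sim w^2/4$, and $r^2e^{8\sigma/9}\le1$. By (23), therefore,

$$
\Big(1-\cos\frac\theta2\Big)|\Gamma_n(\pi)|\le\ell+\frac92+o(1)\le2\ell
$$

for small $\theta$. Hence

$$
Q_n\ge e^{-2\rho\ell},\qquad\bar r\ge r\,e^{-2\rho\ell}-o(1).\tag{26}
$$

Insert (24)–(26) and (6) into (18) and (20), recalling that $2/L=w$. We obtain

$$
\frac{\mathcal E_I+\mathcal E_J}L\ge\alpha_0R_0+\alpha_1R_1-o(1),\tag{27}
$$

where

$$
R_0=\sqrt{(1-\rho)(1-e^{-\ell})}\;e^{-\rho/2-4\rho r^2e^{-\sigma/9}}+\rho\,e^{-2\rho\ell}\,Y,\qquad R_1=2\rho r^2e^{-6\rho\ell}\,Y .
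$$

After (6) has been applied, the bound depends on $b$ only through $\alpha_0,\alpha_1\in[0,1]$. The error in (27) is therefore uniform in $b$.

Now set

$$
\rho=e^{-\ell/2},\qquad\delta=\rho r^2=e^{-13\ell/18}.
$$

The two terms of order $\rho$ in $R_0$ cancel. For $\ell\to\infty$ at fixed $\sigma$,

$$
R_0\ge1-7\delta e^{-\sigma/9}-O(\ell e^{-\ell}),\qquad R_1=2\delta\,(1+o(1)).
$$

Choose first $\sigma$ so that $7e^{-\sigma/9}\le\alpha_*/2$, with $\alpha_*$ as in (8). Since $\ell e^{-\ell}=o(\delta)$, we can then fix $\ell$ so large that, for all $b\ge b_0$,

$$
\alpha_0R_0+\alpha_1R_1\ge\alpha_0+\tfrac54\,\alpha_*\delta .
$$

Put $c=\alpha_*\delta/4$. For $\theta$ below a threshold depending only on $b_0$, (27) gives $(\mathcal E_I+\mathcal E_J)/L\ge\alpha_0+4c$. By (21), for each finite $b\ge b_0$,

$$
f_D(b)\ge P(b)+3c
$$

with probability tending to one.

For $b=\infty$ we use $f_D(\infty)\ge f_D(b)$, with $b$ so large that $P(b)\ge\pi/4-c$. This proves the first inequality in (3). The second is (9) with $\epsilon=c/4$. The theorem is proved. $\square$

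## 7 Comparison with the Computer Simulations

The simulations of [2] measured the internal energy, and the theorem has a direct consequence for it. The function $bf_D(b)$ is convex and vanishes at $b=0$, so the internal energy density of the hypercube is at most $-Lf_D(b)$. That of the random model is at least $-L\widehat f_D(\infty)$. Whenever $b\ge b_0$ and $P(b)\ge\pi/4-c/2$, it follows from (3) that

$$
E_{\rm hypercube}\le E_{\rm random}-\frac{cL}2
$$

with probability tending to one. Thus, for weak fields and low temperatures, an energy below that of the random model is a property of the infinite system and cannot be attributed to finite $D$ corrections.

Our constants $c$ and $\theta_0$ are very small, and we have not tried to optimize them. In particular the theorem does not reach the value $q=0.233$ at which the discrepancy was observed, and it says nothing about $q\le0$. It also does not determine the limiting free energy of the hypercube. What it establishes is that the random model of [2] does not give that free energy on a whole interval of fluxes $0<\theta<\theta_0$.

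## Appendix

Here we prove (22). Let $n\ge n_0$, and for a permutation $\pi$ of $n$ letters put $\mathcal A_j=\{1,\dots,j\}$ and $\mathcal A'_j=\{\pi(1),\dots,\pi(j)\}$. Averaging (13) over the signs gives

$$
\Gamma_n=w^2\,\Gamma^{(1)}-ww'\,\Gamma^{(2)}+w'^2\,\Gamma^{(3)} .
$$

With $\triangle$ denoting the symmetric difference, the three terms are

$$
\Gamma^{(1)}=\sum_{j,j'=0}^{n_0}G_{j,j'},\qquad G_{j,j'}=q^{|\mathcal A_j\triangle\mathcal A'_{j'}|},\qquad\Gamma^{(3)}=q_\kappa^{|\mathcal A_{n_1}\triangle\mathcal A'_{n_1}|},
$$

$$
\Gamma^{(2)}=\sum_{j=0}^{n_0}\big[W(\mathcal A_j,\mathcal A'_{n_1})+W(\mathcal A'_j,\mathcal A_{n_1})\big],\qquad W(\mathcal A,\mathcal B)=q^{|\mathcal A\setminus\mathcal B|}\,q_\kappa^{|\mathcal B\setminus\mathcal A|}\,q_\eta^{|\mathcal A\cap\mathcal B|}.
$$

Each permutation of $n+1$ letters arises in exactly one way by inserting $n+1$ in a word $\pi(1)\dots\pi(n)$, with $m\in\{0,\dots,n\}$ letters to its right. This adds $m$ inversions. Give $m$ a probability proportional to $q^m$. The normalizing sum is $(1-q^{n+1})/(1-q)$. By Jensen's inequality, it suffices to prove that for every $\pi$ the mean decrease of $\Gamma$ under the insertion is at most

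$$
1+w'^2(1-q_\kappa^2)\,q^{\,n_0-n_1}.\tag{28}
$$

For $j\le n_0$ the sets $\mathcal A_j$ are unchanged and do not contain $n+1$. The set $\mathcal A'_j$ is unchanged unless the new letter falls in the first $j$ places, in which case it becomes $\mathcal A'_{j-1}\cup\{n+1\}$. This happens with probability

$$
p_j=\frac{q^{\,n+1-j}-q^{\,n+1}}{1-q^{\,n+1}}\le q^{\,n+1-j}.
$$

So the sizes of all the sets are preserved, and each intersection $\mathcal A_j\cap\mathcal A'_{j'}$ loses at most one element and gains none.

*The term $\Gamma^{(1)}$.* Since $p_0=0$, its mean decrease is

$$
\sum_{j=0}^{n_0}\sum_{j'=1}^{n_0}p_{j'}\big(G_{j,j'}-q\,G_{j,j'-1}\big)=\sum_{j=0}^{n_0}\Big[p_{n_0}G_{j,n_0}+\sum_{j'=0}^{n_0-1}(p_{j'}-q\,p_{j'+1})\,G_{j,j'}\Big].
$$

Here

$$
p_{j'}-q\,p_{j'+1}=-\frac{(1-q)\,q^{n+1}}{1-q^{n+1}}<0,
$$

and $G_{j,n_0}\le q^{\,n_0-j}$. The mean decrease is therefore at most $1/(1-q)=1/w^2$.

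*The term $\Gamma^{(2)}$.* Since $q_\eta\ge q\,q_\kappa$, the function $W$ increases with the intersection when the sizes of the two sets are fixed. Thus $\Gamma^{(2)}$ cannot increase under the insertion. Its coefficient is negative, so it does not contribute to the decrease of $\Gamma$.

*The term $\Gamma^{(3)}$.* It is at most $1$. It is either unchanged or multiplied by $q_\kappa^2$, the latter with probability at most $p_{n_1}\le q^{\,n_0-n_1}$. Its mean decrease is therefore at most $(1-q_\kappa^2)\,q^{\,n_0-n_1}$.

Adding the three contributions gives (28), and hence (22). $\square$
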